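\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\zon}{\{0,1\}^n}
\newcommand{\pmo}{\{\pm 1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\bs}{\boldsymbol{s}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}

\title{Degree and Sensitivity: the tail bound from a trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gopalan, Servedio, Tal and Wigderson showed that a Boolean function of
sensitivity $s$ has an $\eps$-approximation in $\ell_2$ of degree
$O(s\log(1/\eps))$. We give a short, self-contained proof of their theorem,
with the explicit bound $4s\lceil\log_2(1/\eps)\rceil$.

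The proof compares one coefficient on the two sides of a trace identity for
Huang's signed hypercube matrix. This bounds the $k$-th binomial moment of the
Fourier distribution by a count of walks in the sensitivity graph that flip
$k$ coordinates twice each, and these walks can be counted directly. No random
restrictions, decision trees or induction are needed. A few more lines recover
the robust sensitivity theorem of Lovett, Tal and Zhang.
\end{abstract}

\section{Introduction}\label{sec:intro}

Sensitivity measures how much a Boolean function varies locally. For
$f:\zon\to\pmo$, let $s(f,x)$ count the coordinates $i$ for which
$f(x\oplus e_i)\ne f(x)$, and let $s(f)=\max_x s(f,x)$. Nisan \cite{Nisan} and
Nisan and Szegedy \cite{NS} asked whether this local quantity controls the
degree of $f$ as a real polynomial. Huang \cite{Huang} answered the question by
proving $\deg(f)\le s(f)^2$.

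Three years before Huang, Gopalan, Servedio, Tal and Wigderson
\cite[Theorem 1.2]{GSTW}, improving on \cite{GSW}, had shown that degree
$O(s(f)\log(1/\eps))$ is enough to approximate $f$ to within $\eps$. Their
bound remains stronger than Huang's whenever $\log(1/\eps)\ll s(f)$. The purpose
of this paper is to give a simpler proof of it.

\begin{Thm}\label{thm:main}
Let $f:\zon\to\pmo$ and $0<\eps<1$. Some polynomial $p:\zon\to\R$ of degree at
most $4s(f)\lceil\log_2(1/\eps)\rceil$ satisfies
$\E_x[|p(x)-f(x)|^2]\le\eps$.\footnote{For $\eps\ge1$ take $p=0$. The rounding
matters only when $\eps$ is near $1$, and parity shows that it is needed there.}
\end{Thm}

\subsection{Earlier proofs}

The argument of \cite{GSTW} bounds the moments of the Fourier distribution and
then applies Markov's inequality. The moment bound takes four steps.
\begin{enumerate}
\item The $k$-th moment is compared with the probability that a random
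restriction to $k$ variables has full degree, and hence full decision tree
depth.
\item A shifting argument shows that every largest sensitive tree lies in an
``orchard'' of translated copies.
\item An induction on the dimension joins such trees into a short ``proper
walk'' for any function of full decision tree depth.
\item These walks are encoded and decoded phase by phase, which gives a
switching lemma.
\end{enumerate}
Lovett, Tal and Zhang \cite{LTZ} later proved the robust sensitivity conjecture
of \cite{GSTW}, in which moments of the sensitivity take the place of its
maximum. Both papers predate Huang's, and we know of no subsequent
simplification.

\subsection{Walks that flip each coordinate twice}

We keep the plan of \cite{GSTW}: bound the moments by counting walks, then use
Markov's inequality. The four steps above are replaced by one trace computation
and a direct count.

Consider walks along sensitive edges that flip $k$ coordinates exactly twice
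each. Once we know which steps go together, only $k$ of the $2k$ steps involve a
choice. So at most $(2k-1)!!\cdot s(f)^k$ of these walks leave any vertex. On the
other hand, we show that $k!$ times the Fourier weight on supersets of a
$k$-set $K$ is at most the average number of such walks, from a random vertex,
that use the coordinates in $K$ (Lemma~\ref{lem:trace}). The factor $k!$ pays for
the $(2k-1)!!\le 2^kk!$ ways of pairing the steps. This leaves the moment bound
$(2s(f))^k$, where \cite{GSTW} have $(32s(f))^k$.

\subsection{Where the ideas come from}

The signed matrix we use is Huang's \cite{Huang}. Its description as a sum of
anticommuting matrices appears in \cite{Karasev,Tao,Mathews,GQ}. Mathews
\cite{Mathews}, who credits Mrowka with the same observation, attaches a weight
to each direction and obtains a weighted form of Huang's theorem. This is the
closest precursor of Lemma~\ref{lem:trace}. The cancellation in our trace is the
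supertrace argument of index theory \cite{MS,Connes}; compare especially the
trace formula of Avron, Seiler and Simon \cite{ASS} for a pair of projections.
The passage from discrete derivatives to moments and tails is standard; see Tal
\cite{Tal}.

The step we have not found elsewhere is to treat the weights as indeterminates
and extract from the trace the coefficient of the product of their squares.
None of the results just mentioned is assumed in the proof.

\paragraph{Organization.}
Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:walks} proves the
lower and upper bounds on the number of walks, and Section~\ref{sec:tails}
combines them into Theorem~\ref{thm:main}. The remaining sections contain two
applications, two examples and some questions. They are not needed for the
theorem.

\section{Preliminaries}\label{sec:prelims}

\noindent{\bf The Fourier distribution.}
Expectations over $x$ are uniform on $\zon$. Write
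$f=\sum_{S\subseteq[n]}\hat f(S)\chi_S$, where
$\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$. The weights $\hat f(S)^2$ sum to $1$, and
$\bd$ denotes the size of a set drawn with these weights.

For $K\subseteq[n]$ put $f_K=\sum_{S\supseteq K}\hat f(S)\chi_S$. The operator
$g(x)\mapsto\frac12(g(x)-g(x\oplus e_i))$ fixes the characters $\chi_S$ with
$i\in S$, kills the others, and does not increase $\max|g|$. Applying it to $f$
once for each $i\in K$ produces $f_K$. Therefore
\begin{equation}\label{eq:fK}
|f_K|\le1,\qquad
f_K(x\oplus e_i)=-f_K(x)\ \text{ for } i\in K,\qquad
\E_x[f(x)f_K(x)]=\sum_{S\supseteq K}\hat f(S)^2 .
\end{equation}

\medskip
\noindent{\bf The sensitivity graph.}
The graph $G_f$ on $\zon$ consists of the \emph{sensitive} edges of the cube,
those $\{x,x\oplus e_i\}$ with $f(x)\ne f(x\oplus e_i)$. The vertex $x$ has
degree $s(f,x)$. We write $\bs$ for the degree of a uniformly random vertex.

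\section{Paired walks}\label{sec:walks}

Throughout, $f:\zon\to\pmo$ is fixed and $k\ge1$.

\begin{Def}
Let $K\subseteq[n]$ have size $k$. A \emph{paired walk on $K$} is a walk
$(w_0,\dots,w_{2k})$ in $G_f$ that flips every coordinate of $K$ exactly twice.
We write $N(K)$ for the number of paired walks on $K$.
\end{Def}

A paired walk flips no coordinate outside $K$, so it is closed: $w_{2k}=w_0$.

\subsection{A lower bound from the trace}

\begin{Lem}\label{lem:trace}
Let $|K|=k$, and let $h:\zon\to[-1,1]$ satisfy $h(x\oplus e_i)=-h(x)$ for all
$x$ and all $i\in K$. Then
\[
k!\,\Bigl|\sum_x f(x)h(x)\Bigr|\le N(K).
\]
\end{Lem}

\begin{proof}
All matrices have rows and columns indexed by $\zon$. For $i\in K$, let $A_i$
have the entries
\[
A_i(x,x\oplus e_i)=(-1)^{x_1+\dots+x_{i-1}}
\]
and zeros elsewhere. Then $A_i^2=I$. For $i<j$, flipping $x_i$ reverses the sign
of a step in direction $j$, while flipping $x_j$ does not affect the sign of a
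step in direction $i$. Hence $A_iA_j=-A_jA_i$. With commuting indeterminates
$(t_i)_{i\in K}$, it follows that
\[
A=\sum_{i\in K}t_iA_i\qquad\text{satisfies}\qquad A^2=qI,
\qquad\text{where } q=\sum_{i\in K}t_i^2 .
\]

Write $A=B+C$, where $B$ keeps the entries $(x,y)$ with $f(x)\ne f(y)$ and $C$
keeps those with $f(x)=f(y)$. Since $f$ takes only two values, $B^2+C^2$ is
supported on pairs with $f(x)=f(y)$, as is $qI$, whereas $BC+CB$ is supported on
pairs with $f(x)\ne f(y)$. So $(B+C)^2=qI$ gives
\[
B^2=qI-C^2 .
\]

Let $D$ be the diagonal matrix with entries $f(x)h(x)$. If $C(x,y)\ne0$, then
$f(y)=f(x)$ and $h(y)=-h(x)$. Thus $DC=-CD$. For every $j\ge1$ this gives
$\tr(DC^j)=-\tr(CDC^{j-1})=-\tr(DC^j)$, so $\tr(DC^j)=0$. Consequently
\begin{equation}\label{eq:trace}
\tr(DB^{2k})=\tr\bigl(D(qI-C^2)^k\bigr)=q^k\tr(D).
\end{equation}

Now compare the coefficients of $\prod_{i\in K}t_i^2$ in \eqref{eq:trace}. On
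the right, the coefficient is $k!\tr(D)=k!\sum_xf(x)h(x)$. The left side is a
sum over the closed walks $(w_0,\dots,w_{2k})$ in $G_f$ with directions in $K$.
A walk that flips $i_1,\dots,i_{2k}$ contributes
$\pm f(w_0)h(w_0)\,t_{i_1}\cdots t_{i_{2k}}$. The walks that contribute to our
coefficient are the paired walks on $K$, and each contributes at most $1$ in
absolute value.
\end{proof}

\subsection{An upper bound from sensitivity}

\begin{Lem}\label{lem:count}
$\displaystyle\sum_{|K|=k}N(K)\le 2^n\,k!\,(2s(f))^k$.
\end{Lem}

\begin{proof}
A paired walk divides its $2k$ steps into $k$ pairs, with the two steps of a
pair flipping the same coordinate. There are $2^n$ starting vertices and
$1\cdot3\cdots(2k-1)\le2^kk!$ pairings. Fix one of each, and build the walk one
step at a time. The earlier step of a pair follows an edge of $G_f$ at the
current vertex, so it has at most $s(f)$ options. The later step is forced. This
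gives at most $s(f)^k$ walks.
\end{proof}

\section{Fourier concentration}\label{sec:tails}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=s(f)$. If $s=0$ then $f$ is constant, so assume $s\ge1$. By
\eqref{eq:fK} we may take $h=f_K$ in Lemma~\ref{lem:trace}. Summing over $K$ and
using Lemma~\ref{lem:count}, we get for every $k\ge1$
\begin{equation}\label{eq:moment}
\E\binom{\bd}{k}
=\sum_{|K|=k}\ \sum_{S\supseteq K}\hat f(S)^2
\le\frac{1}{2^n\,k!}\sum_{|K|=k}N(K)
\le(2s)^k .
\end{equation}
Take $k=\lceil\log_2(1/\eps)\rceil$ and $m=4sk$, and let
$p=\sum_{|S|<m}\hat f(S)\chi_S$. We have $\binom mk\ge(m/k)^k=(4s)^k$. By
Parseval's identity and Markov's inequality,
\[
\E_x[|p(x)-f(x)|^2]=\Pr[\bd\ge m]
\le\frac{\E\binom{\bd}{k}}{\binom mk}
\le\frac{(2s)^k}{(4s)^k}=2^{-k}\le\eps. \qedhere
\]
\end{proof}

\section{Applications}\label{sec:apps}

Both results in this section are known, apart from the explicit constants.

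\subsection{Fourier growth}

In \cite{GSTW}, a bound of $(O(s(f)))^k$ on the $\ell_1$ mass at level $k$ is
deduced from the moment bound by means of \cite{Tal}. Here it only takes a
different choice of $h$.

\begin{Cor}\label{cor:L1}
For every $k\ge1$, we have $\sum_{|K|=k}|\hat f(K)|\le(2s(f))^k$.
\end{Cor}

\begin{proof}
With $h=\chi_K$, Lemma~\ref{lem:trace} reads $2^nk!\,|\hat f(K)|\le N(K)$. Sum
over $K$ and apply Lemma~\ref{lem:count}.
\end{proof}

\subsection{The robust sensitivity theorem}

Next we reprove the theorem of Lovett, Tal and Zhang \cite{LTZ}, which was
Conjecture 1.3 of \cite{GSTW}. We start each walk at its most sensitive vertex.
To our recollection a device of this kind is also used in \cite{LTZ}, and we
claim no credit for it.

\begin{Cor}\label{cor:robust}
For every $k\ge1$, we have $\E[\bd^k]\le(2k)^{k+1}\,\E[\bs^k]$.
\end{Cor}

\begin{proof}
Call a paired walk \emph{peaked} if none of its vertices has larger sensitivity
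than $w_0$. The count in Lemma~\ref{lem:count} shows that at most
$2^kk!\,s(f,x)^k$ peaked walks of length $2k$ start at $x$. Every paired walk is
one of the at most $2k$ cyclic shifts of a peaked walk. So the first inequality
in \eqref{eq:moment} gives
\[
\E\binom{\bd}{k}\le2k\cdot2^k\,\E[\bs^k]\qquad\text{for all }k\ge1 .
\]
Now write $\bd^k=\sum_{j=1}^k\sigma_j\binom{\bd}{j}$, where $\sigma_j$ is the
number of surjections $[k]\to[j]$. We have $\sum_j\sigma_j\le k^k$. Also
$\bs^j\le\bs^k$ for $1\le j\le k$, because $\bs$ is a nonnegative integer. Hence
$\E[\bd^k]\le k^k\cdot2k\cdot2^k\,\E[\bs^k]$.
\end{proof}

\section{Examples}\label{sec:ex}

In both examples $K=[n]$ and $h=\chi_{[n]}$. The sign of a paired walk in
\eqref{eq:trace} is the sign in $A_{i_1}\cdots A_{i_{2k}}=\pm I$.

\medskip
\noindent{\bf The AND function.}
Here $|\sum_xf(x)h(x)|=2$, and the edges of $G_f$ form a star with $n$ leaves.
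There are $n!$ paired walks starting at the center and $(n-1)!$ starting at each
leaf. Thus $N([n])=2\cdot n!$, and Lemma~\ref{lem:trace} holds with equality.

\medskip
\noindent{\bf Majority of three bits.}
Here $|\sum_xf(x)h(x)|=4$. The edges of $G_f$ form a hexagon with directions
$1,2,3,1,2,3$, and $fh$ is constant on it. There are $36$ paired walks that tour
a three-edge path, all with sign $+1$. There are $12$ that go around the hexagon,
all with sign $-1$ since $(A_1A_2A_3)^2=-I$. The signed count is
$36-12=3!\cdot4$, as \eqref{eq:trace} requires.

\section{Open questions}\label{sec:open}

Take $h=\chi_K$ in Lemma~\ref{lem:trace}, where $K$ is a largest set with
$\hat f(K)\ne0$. This shows that every nonconstant $f$ has a paired walk on
$\deg(f)$ coordinates. If no two of its pairs of steps interleave, a paired walk
is a tour of a tree of sensitive edges with distinct directions. The conjecture
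of \cite{GSTW} that tree sensitivity is at least degree therefore asks for a
walk of this special kind. Can the interleaving pairs always be avoided?

Our argument works with Fourier coefficients and bypasses decision trees, so it
does not recover the switching lemma of \cite{GSTW}. Does a function of decision
tree depth $k$ always have a paired walk on at least $k$ coordinates?

\end{document}
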